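\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CP}{\mathcal{C}_{\mathcal{P}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DH}{\mathcal{DH}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}

\begin{document}

\title[Periodic derived Hall algebras via homology]{Periodic derived Hall algebras\\ via the homology of complexes}
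\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a finitary hereditary abelian category and $m$ a positive integer. Zhang proved that the $m$-periodic extended derived Hall algebra of $\A$ is associative, and that it is isomorphic to Bridgeland's Hall algebra when $\A$ has enough projectives. We give a short proof of both results, for all $m$ at once. It uses a single map, which sends a periodic complex to its homology and the class of its boundaries. Green's formula is replaced by a universal coefficient sequence. We also recover Zhang's results on odd periodic derived Hall algebras.
\end{abstract}

\maketitle

\section{Introduction}
By the work of Ringel \cite{R90} and Green \cite{Gr}, one half of a quantum group can be built by counting extensions in a hereditary abelian category. The search for a similar construction of the whole quantum group has gone in two directions. To\"en \cite{Toen} and Xiao--Xu \cite{XX} counted triangles, and Xu--Chen \cite{XC} adapted their method to triangulated categories of odd period. Bridgeland \cite{Br} counted extensions of $2$-periodic complexes of projectives and inverted the acyclic complexes. His construction was extended to all periods by Chen--Deng \cite{CD}, and it led to the semi-derived Hall algebras of Gorsky \cite{Gor}, Lu--Peng \cite{LP} and Lin--Peng \cite{LinP}.

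Zhang \cite{Z} connected the two directions. For a finitary hereditary abelian category $\A$ he defined an algebra $\DH^{\rm e}_m(\A)$ by an explicit formula in the derived Hall numbers of $D^b(\A)$. He proved that it is associative \cite[Theorem 3.3]{Z} and isomorphic to Bridgeland's Hall algebra \cite[Theorem 5.2]{Z}. For associativity, both triple products are expanded by Green's formula and their exponents are compared. The isomorphism is obtained separately for $m=1$, $m=2$ and $m>2$, from a formula of Lu--Wang \cite{LW}, from the Drinfeld double \cite{Yan,Z2}, and from a presentation by generators and relations, respectively.

Associativity of related algebras has since been proved with the octahedral axiom, by Chen--Lu--Ruan \cite{CLR} for root categories and by Chen--Ding--Xu \cite{CDX} for all idempotent-complete Hom-finite triangulated categories over a finite field. The torus of \cite{CDX} is indexed by rank data of triangles, so a further comparison is needed to pass from that algebra to Zhang's formula.

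In this paper, we derive both of Zhang's theorems from the linear map $\Phi$ that sends a periodic complex to the basis element of $\DH_m^{\rm e}(\A)$ labelled by its homology and the class of its boundaries. The main point is that $\Phi$ respects a product of two complexes as soon as \emph{one} of them has zero differential (Proposition \ref{key}). This is enough to carry associativity over from the ordinary Hall algebra of complexes. It is also enough for Bridgeland's algebra, because a complex of projectives has its homology as a quotient by a contractible subcomplex. The only theorem on Hall algebras that we use is the associativity of the Hall algebra of a finitary abelian category.

The map $\Phi$ is modelled on the normal form of a complex in a semi-derived Hall algebra \cite{LP,LRW,LinP}. For $m=1$, the product of two complexes with zero differential was computed in such an algebra in \cite[Proposition 3.10]{LW}. Our contribution is the direct one-sided argument, which makes the construction of these algebras and their basis theorems unnecessary here. The idea of letting the associativity of a Hall algebra replace a computation also appears in \cite{Z1}, and counting extensions along cosets is a step in \cite{CDX} as well.

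Section 2 fixes the notation. Associativity is proved in Section 3. Section 4 deduces the results of \cite{Z} for odd periods, and Section 5, which is independent of it, treats Bridgeland's Hall algebra.

Throughout, $m\geq1$, $\Z_m=\Z/m\Z$ and $v=\sqrt q$. The category $\A$ is essentially small, abelian and $\mathbb F_q$-linear. It is hereditary ($\Ext^2=0$) and finitary ($\Hom$ and $\Ext^1$ are finite dimensional). The class of an object $M$ in a Grothendieck group is written $\hat M$. Algebras are over $\mathbb C$.

\section{Preliminaries}
\subsection{Graded objects and periodic complexes}
Let $\G$ be the category of families $M=(M_i)_{i\in\Z_m}$ of objects of $\A$. It is again finitary and hereditary, so
\begin{equation}\label{her}
\Ext^1_\G(A,B)\longrightarrow\Ext^1_\G(A',B')\ \text{ is onto for }A'\hookrightarrow A,\ B\twoheadrightarrow B'.
\end{equation}
Its Grothendieck group $\Lambda=K(\A)^{\Z_m}$ carries the Euler form $\lr{\alpha,\beta}=\sum_i\lr{\alpha_i,\beta_i}$, where $\lr{\hat M,\hat N}=\dim\Hom(M,N)-\dim\Ext^1(M,N)$. Put $(\alpha,\beta)=\lr{\alpha,\beta}+\lr{\beta,\alpha}$. Define shifts by $(M^\pm)_i=M_{i\pm1}$, and likewise on $\Lambda$, so that $\lr{\alpha^+,\beta}=\lr{\alpha,\beta^-}$. Put $\partial\alpha=\alpha-\alpha^+$.

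An \emph{$m$-periodic complex} is an object $X\in\G$ with a morphism $d:X^+\to X$ such that $dd^+=0$. These complexes form an abelian category $\C$, and we regard objects of $\G$ as complexes with zero differential. Write $I_X=\im d$ and $C_X=X/I_X$. The homology $\Ho(X)\subseteq C_X$ is given by the exact sequence
\[
0\longrightarrow \Ho(X)^+\longrightarrow C_X^+\xrightarrow{\ \bar d\ }X\xrightarrow{\ p\ }C_X\longrightarrow0,
\]
where $\bar d$ is induced by $d$. In particular,
\begin{equation}\label{classes}
\hat C_X=\widehat{\Ho(X)}+\hat I_X^-,\qquad \hat X=\widehat{\Ho(X)}+\hat I_X+\hat I_X^-.
\end{equation}

\subsection{Hall algebras of complexes}
The category $\C$ is finitary. Indeed, the kernel of $\Ext^1_\C(X,Y)\to\Ext^1_\G(X,Y)$ consists of degreewise split extensions, and each of these is described by a morphism $X^+\to Y$ in $\G$. Let $\mathcal H(\C)$ be the vector space with basis the isomorphism classes $[X]$ of complexes, and set
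\[
[X]\diamond[Y]=\frac1{|\Hom_\C(X,Y)|}\sum_{\xi\in\Ext^1_\C(X,Y)}[E_\xi],
\]
where $E_\xi$ is the middle term of $\xi$. As for any finitary abelian category, this product is associative with unit $[0]$ (see \cite{R90a} and \cite[Section 2]{Br}).

\subsection{Derived Hall numbers}
In a triangulated category, $\Hom(X,Y)_L$ denotes the set of morphisms $X\to Y$ with cone isomorphic to $L$. For $X,Y,L\in D^b(\A)$, the dual derived Hall number is
\[
H_{X,Y}^L=\frac{|\Hom(X,Y[1])_{L[1]}|}{\prod_{k\geq0}|\Hom(X[k],Y)|^{(-1)^k}}.
\]
For $A,B,M,I\in\G$ we abbreviate
\[
h_{A,B}^{M,I}=\prod_{i\in\Z_m}\frac{H^{M_i}_{I_i[1]\oplus A_i,\,B_i\oplus I_{i-1}[-1]}}{|\Aut_\A(I_i)|}.
\]
Given $f:A^+\to B$ in $\G$, let $N_f=(\Ker f)^-\subseteq A$ and $L_f=\Coker f$. For $\eta\in\Ext^1_\G(A,B)$, let $M(f,\eta)$ be the middle term of the image of $\eta$ in $\Ext^1_\G(N_f,L_f)$.

\begin{lemma}\label{count}
The number $|\Hom_\G(A,B)|\cdot h_{A,B}^{M,I}$ counts the pairs $(f,\eta)$ with $\im f\cong I$ and $M(f,\eta)\cong M$. For such a pair, $\hat M=\hat A+\hat B-\hat I-\hat I^-$.
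\end{lemma}
\begin{proof}
First let $A,B,M,I,J$ be objects of $\A$, and put $X=I[1]\oplus A$ and $Y=B\oplus J[-1]$. The denominator of $H_{X,Y}^M$ is $|\Hom_\A(A,B)|$. A morphism $X\to Y[1]$ is a triple consisting of $\iota:I\to B$, $\rho:A\to J$ and the class $\eta$ of an extension $0\to B\to E\to A\to0$. Such a triple defines a complex $T=(I\to E\to J)$ in cohomological degrees $-1,0,1$, with a short exact sequence
\[
0\longrightarrow(0\to B\xrightarrow{0}J)\longrightarrow T\longrightarrow(I\xrightarrow{0}A\to0)\longrightarrow0 .
\]
The connecting morphism $X\to Y[1]$ of this sequence is the given triple, up to signs which can be absorbed by automorphisms of $X$ and $Y$. So the cone of the triple is $T[1]$. Now $T\cong M$ if and only if $\iota$ is monic, $\rho$ is epic, and the middle cohomology of $T$ is isomorphic to $M$. That cohomology is the middle term of the image of $\eta$ in $\Ext^1(\Ker\rho,\Coker\iota)$.

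Return to objects of $\G$ and apply this in each degree $i$, with $J=I_{i-1}$. The product of the numerators counts triples $(\iota:I\hookrightarrow B,\ \rho:A\twoheadrightarrow I^-,\ \eta)$ with $M(\iota\rho^+,\eta)\cong M$. Each $f$ with $\im f\cong I$ has exactly $|\Aut_\G(I)|$ factorizations $f=\iota\rho^+$, which proves the first claim. The second follows from $\hat N_f=\hat A-\hat I^-$ and $\hat L_f=\hat B-\hat I$.
\end{proof}

\section{Associativity of periodic extended derived Hall algebras}
For $\alpha,\beta\in\Lambda$ put
\[
c(\alpha)=\sum_{i=1}^{m-1}\lr{\alpha_{i-1},\alpha_i}-\lr{\alpha_0,\alpha_{m-1}},\qquad
t(\alpha,\beta)=\sum_{i=1}^{m-1}(\alpha_i,\beta_{i-1})-(\alpha_{m-1},\beta_0)
\]
if $m>1$. If $m=1$, put $c=t=0$, in accordance with the summation convention of \cite{Z}. Expanding both sides gives, for every $m$,
\begin{equation}\label{polar}
t(\alpha,\beta)=c(\alpha+\beta)-c(\alpha)-c(\beta)+\omega(\alpha,\beta),\quad\text{where }\omega(\alpha,\beta)=\lr{\alpha,\beta^--\beta^+}.
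\end{equation}
We write $u_MK_\alpha$ for the symbol $u_{\bigoplus_iM_i[i]}\prod_iK_{\alpha_i,i}$ of \cite{Z}.

\begin{definition}[{\cite[Definition 3.1]{Z}}]\label{def}
The \emph{$m$-periodic extended derived Hall algebra} $\DH_m^{\rm e}(\A)$ has a basis $u_MK_\alpha$, indexed by the isomorphism classes of $M\in\G$ and by $\alpha\in\Lambda$. Its product is
\begin{multline*}
(u_AK_\alpha)(u_BK_\beta)=v^{\lr{\hat A,\hat B}+(\alpha,\partial\hat B)+t(\alpha,\beta)}\\
\times\sum_{[I],[M]}v^{t(\hat I,\alpha+\beta)+\lr{\partial\hat M,\hat I}+c(\hat I)}\,h_{A,B}^{M,I}\;u_MK_{\alpha+\beta+\hat I}.
\end{multline*}
\end{definition}

A rescaling of the basis removes the powers of $v$ from the sum. Set
\[
e(M,\alpha)=v^{\lr{\partial\hat M,\alpha}+c(\alpha)}u_MK_\alpha,\qquad \deg e(M,\alpha)=\hat M+\alpha+\alpha^-\in\Lambda,
\]
and
\[
S(A,B;\gamma)=\sum_{[I],[M]}h_{A,B}^{M,I}\,e(M,\gamma+\hat I)
=\frac1{|\Hom_\G(A,B)|}\sum_{f,\eta}e\big(M(f,\eta),\gamma+\widehat{\im f}\big).
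\]
The second equality is Lemma \ref{count}. For $x=e(A,\alpha)$ and $y=e(B,\beta)$ define
\begin{equation}\label{diamond}
x\diamond y=q^{-\lr{\alpha^-,\deg y}-\lr{\hat A,\beta}}\,S(A,B;\alpha+\beta),
\end{equation}
and extend bilinearly. By Lemma \ref{count}, $x\diamond y$ is homogeneous of degree $\deg x+\deg y$.

\begin{lemma}\label{twist}
For homogeneous $x,y\in\DH_m^{\rm e}(\A)$ we have $xy=v^{\lr{\deg x,\deg y}}\,x\diamond y$.
\end{lemma}
\begin{proof}
Let $x=e(A,\alpha)$, $y=e(B,\beta)$ and $\gamma=\alpha+\beta$. By Definition \ref{def}, the term $h_{A,B}^{M,I}e(M,\gamma+\hat I)$ occurs in $xy$ multiplied by $v$ to the power
\begin{multline*}
\lr{\hat A,\hat B}+(\alpha,\partial\hat B)+\lr{\partial\hat A,\alpha}+\lr{\partial\hat B,\beta}-\lr{\partial\hat M,\gamma}\\
+\big[t(\alpha,\beta)+t(\hat I,\gamma)+c(\alpha)+c(\beta)+c(\hat I)-c(\gamma+\hat I)\big].
\end{multline*}
The bracket is $\omega(\alpha,\beta)+\omega(\hat I,\gamma)$ by \eqref{polar}. Lemma \ref{count} gives $\lr{\partial\hat M,\gamma}=\lr{\partial\hat A+\partial\hat B,\gamma}+\omega(\hat I,\gamma)$. So the exponent equals
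\begin{align*}
\lr{\hat A,\hat B}-\lr{\partial\hat A,\beta}+\lr{\alpha,\partial\hat B}+\omega(\alpha,\beta)
&=\lr{\hat A,\deg y-2\beta}+\lr{\alpha-\alpha^-,\deg y}\\
&=\lr{\deg x,\deg y}-2\lr{\alpha^-,\deg y}-2\lr{\hat A,\beta}.\qedhere
\end{align*}
\end{proof}

Let $\tau_\gamma$ be the linear map $e(M,\alpha)\mapsto e(M,\alpha+\gamma)$. For homogeneous $x,y$, formula \eqref{diamond} gives
\begin{equation}\label{tau}
(\tau_\gamma x)\diamond y=q^{-\lr{\gamma^-,\deg y}}\tau_\gamma(x\diamond y),\qquad
x\diamond(\tau_\gamma y)=q^{-\lr{\deg x,\gamma}}\tau_\gamma(x\diamond y).
\end{equation}
We now define the linear map
\[
\Phi:\mathcal H(\C)\longrightarrow\DH_m^{\rm e}(\A),\qquad \Phi[X]=e\big(\Ho(X),\hat I_X\big).
\]
By \eqref{classes}, $\deg\Phi[X]=\hat X$.

\begin{proposition}\label{key}
If $X$ or $Y$ has zero differential, then $\Phi([X]\diamond[Y])=\Phi[X]\diamond\Phi[Y]$.
\end{proposition}
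\begin{proof}
Suppose first that $Y=B$ has zero differential. Write $C=C_X$ and $A=\Ho(X)\subseteq C$.

\emph{Step 1: the homology of an extension.} Let $\xi:0\to B\to E\to X\to0$ be an extension of complexes. The differential of $E$ vanishes on $B^+$ and on $I_E^+$, and $E/(B+I_E)=C$. Hence it factors as
\[
E^+\twoheadrightarrow C^+\xrightarrow{\ s\ }E,
\]
where $s$ lifts $\bar d:C^+\to X$. Thus $s^{-1}(B)=\Ker\bar d=A^+$, and $s$ restricts to a morphism $f:A^+\to B$. This is the connecting morphism $\delta(\xi)$ of the homology sequence, and it is additive in $\xi$.

We have $I_E\cap B=s(A^+)=\im f$, and $I_E$ maps onto $I_X$. Therefore
\begin{equation}\label{bdry}
\hat I_E=\hat I_X+\widehat{\im f},
\end{equation}
and there is an extension in $\G$
\[
\epsilon(\xi):\quad 0\longrightarrow L_f\longrightarrow C_E\longrightarrow C\longrightarrow0 .
\]
Since $\Ker s=\Ker f=N_f^+$, the homology $\Ho(E)$ is the preimage of $N_f$ in $C_E$. In other words, $\Ho(E)$ is the middle term of the restriction of $\epsilon(\xi)$ to $N_f$. Finally, $E\to C_E$ is a morphism of extensions of complexes, whose end terms are the projections $\pi:B\to L_f$ and $p:X\to C$. So
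\begin{equation}\label{eps}
\pi_*\xi=p^*\epsilon(\xi)\quad\text{in }\Ext^1_\C(X,L_f).
\end{equation}

\emph{Step 2: universal coefficients.} For every $B\in\G$ the sequence
\begin{equation}\label{uct}
0\longrightarrow\Ext^1_\G(C,B)\xrightarrow{\ p^*\ }\Ext^1_\C(X,B)\xrightarrow{\ \delta\ }\Hom_\G(A^+,B)\longrightarrow0
\end{equation}
is exact. Indeed, a splitting of $p^*\eta$ gives a chain map from $X$ to the middle term of $\eta$ which lifts $p$. Its target has zero differential, so it factors through $p$ and splits $\eta$. Thus $p^*$ is injective. We have $\delta p^*=0$ by naturality of the connecting morphism. If $\delta(\xi)=0$, then $\xi=p^*\epsilon(\xi)$ by \eqref{eps}.

To see that $\delta$ is onto, take $f:A^+\to B$ and push out $0\to A^+\to C^+\to I_X\to0$ along $f$. By \eqref{her}, the result is the restriction to $I_X\subseteq X$ of an extension $0\to B\to E\to X\to0$ in $\G$. This provides a morphism $s:C^+\to E$ which lifts $\bar d$ and restricts to $f$. The composite $E^+\to C^+\to E$ is a differential because $p\bar d=0$. It makes $E$ an extension of complexes with connecting morphism $f$.

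\emph{Step 3: counting.} Fix $f$ and an element $\xi_f\in\delta^{-1}(f)$. By \eqref{uct}, the elements of $\delta^{-1}(f)$ are uniquely of the form $\xi_f+p^*\eta$ with $\eta\in\Ext^1_\G(C,B)$. By \eqref{eps} and the injectivity of $p^*$ with coefficients in $L_f$,
\[
\epsilon(\xi_f+p^*\eta)=\epsilon(\xi_f)+\pi_*\eta .
\]
As $\pi_*$ is onto by \eqref{her}, we may choose $\xi_f$ with $\epsilon(\xi_f)=0$. By Step 1, the middle term of $\xi_f+p^*\eta$ then has homology $M(f,\eta|_A)$. Using \eqref{bdry} and $\Hom_\C(X,B)=\Hom_\G(C,B)$, we get
\[
\Phi([X]\diamond[B])=\frac1{|\Hom_\G(C,B)|}\sum_f\sum_{\eta\in\Ext^1_\G(C,B)}e\big(M(f,\eta|_A),\hat I_X+\widehat{\im f}\big).
\]
By \eqref{her}, the restriction $\eta\mapsto\eta|_A$ is onto, with fibres of size $|\Ext^1_\G(C,B)|/|\Ext^1_\G(A,B)|$. Since $\hat C-\hat A=\hat I_X^-$, it follows that
\begin{equation}\label{right}
\Phi([X]\diamond[B])=q^{-\lr{\hat I_X^-,\hat B}}\,S\big(\Ho(X),B;\hat I_X\big).
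\end{equation}
This is $\Phi[X]\diamond\Phi[B]$ by \eqref{diamond}.

For the other case, apply \eqref{right} to $\A^{\rm op}$, with the index $i$ replaced by $-i$. This operation preserves homology and the images of the individual components of $d$ and $f$. It transposes $\Hom$, $\Ext^1$ and the Euler form. It exchanges $N_f$ with $L_f$, and the quotient $I_Y^-$ of a complex $Y$ with its subobject $I_Y$. So for $A\in\G$ and any complex $Y$,
\[
\Phi([A]\diamond[Y])=q^{-\lr{\hat A,\hat I_Y}}\,S\big(A,\Ho(Y);\hat I_Y\big)=\Phi[A]\diamond\Phi[Y].\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 3.3]{Z}}]\label{assoc}
For every $m\geq1$, the algebra $\DH_m^{\rm e}(\A)$ is associative.
\end{theorem}
\begin{proof}
Twisting a graded product by a bicharacter preserves associativity. By Lemma \ref{twist}, it therefore suffices to prove that $(x\diamond y)\diamond z=x\diamond(y\diamond z)$ for basis elements $x,y,z$.

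If $x=e(A,0)$, $y=e(B,0)$ and $z=e(D,0)$, then Proposition \ref{key} gives
\[
(x\diamond y)\diamond z=\Phi\big(([A]\diamond[B])\diamond[D]\big)=\Phi\big([A]\diamond([B]\diamond[D])\big)=x\diamond(y\diamond z).
\]
Every basis element has the form $\tau_\gamma e(M,0)$. By \eqref{tau}, applying $\tau_\gamma$ to $x$, $y$ or $z$ changes both triple products by the same operator $q^{-n}\tau_\gamma$, where $n$ is, respectively,
\[
\lr{\gamma^-,\deg y+\deg z},\qquad\lr{\deg x,\gamma}+\lr{\gamma^-,\deg z},\qquad\lr{\deg x+\deg y,\gamma}.
\]
The general case follows.
\end{proof}

\section{The case of odd period}
Let $m$ be odd in this section, and define $\sigma:\Lambda\to\Lambda$ by $(\sigma\alpha)_i=\sum_{k=0}^{m-1}(-1)^k\alpha_{i+k}$. Then $\sigma(\alpha+\alpha^+)=2\alpha$.

\begin{definition}[{\cite[Definition 4.1]{Z}}]
The \emph{$m$-periodic derived Hall algebra} $\DH_m(\A)$ has a basis $u_M$, indexed by the isomorphism classes of $M\in\G$. Its product is
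\[
u_Au_B=v^{\lr{\sigma\hat A,\hat B}}\sum_{[I],[M]}h_{A,B}^{M,I}\,u_M.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 4.2]{Z}}]
The algebra $\DH_m(\A)$ is associative.
\end{theorem}
\begin{proof}
The twist $x\circ y=v^{\lr{\sigma\deg x,\deg y}}x\diamond y$ is an associative product on $\DH_m^{\rm e}(\A)$. For $x=e(A,\alpha)$ and $y=e(B,\beta)$ we have
\[
\lr{\sigma\deg x,\deg y}=\lr{\sigma\hat A,\hat B}+2\lr{\hat A,\beta}+2\lr{\alpha^-,\deg y},
\]
so $x\circ y=v^{\lr{\sigma\hat A,\hat B}}S(A,B;\alpha+\beta)$. Hence the surjection $e(M,\alpha)\mapsto u_M$ carries $\circ$ to the product of $\DH_m(\A)$.
\end{proof}

An embedding in the opposite direction, after enlarging the torus, is given in \cite{ZZZ}; see also \cite{LinP}.

We recall that $D_m(\A)=D^b(\A)/[m]$ is triangulated, that the projection from $D^b(\A)$ is a triangle functor, and that triangles give long exact homology sequences (cf.\ \cite{PX,Ke}). Up to isomorphism, its objects are the $\widetilde M=\bigoplus_iM_i[i]$ with $M\in\G$. In the dual normalization used in \cite[Section 4]{Z}, the Hall algebra of Xu--Chen \cite{XC} has structure constants
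\[
\frac{|\Hom(\widetilde A,\widetilde B[1])_{\widetilde M[1]}|}{|\Hom(\widetilde A,\widetilde B)|\sqrt{[\widetilde A,\widetilde B]}},\qquad\text{where }
[\widetilde A,\widetilde B]=\prod_{k=1}^m|\Hom(\widetilde A[k],\widetilde B)|^{(-1)^k}.
\]

\begin{theorem}[{\cite[Theorem 4.8]{Z}}]
These are the structure constants of $\DH_m(\A)$.
\end{theorem}
\begin{proof}
By heredity, a morphism $\widetilde A\to\widetilde B[1]$ is a pair $(f,\eta)$ as in Lemma \ref{count}. Let $\widetilde M[1]$ be its cone. Its composite with the inclusion $\widetilde N_f\to\widetilde A$ is $(0,\eta|_{N_f})$. Up to a sign in each degree, this is the connecting morphism of the extension $\eta|_{N_f}$ in $\G$. Complete the inclusion and the identity of $\widetilde B$ to a morphism of triangles, and take homology. We obtain a morphism from that extension to an exact sequence $0\to L_f\to M\to N_f\to0$, with end terms $B\twoheadrightarrow L_f$ and the identity of $N_f$. So $M\cong M(f,\eta)$. By Lemma \ref{count}, the numerator above is $|\Hom_\G(A,B)|\sum_{[I]}h_{A,B}^{M,I}$.

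For the denominator, put $r_j=\sum_i\dim\Hom_\A(A_{i+j},B_i)$ and $r'_j=\sum_i\dim\Ext^1_\A(A_{i+j},B_i)$. Then $\dim\Hom(\widetilde A[k],\widetilde B)=r_{-k}+r'_{-k-1}$. Since $m$ is odd,
\[
\log_q[\widetilde A,\widetilde B]=-\sum_{j=0}^{m-1}(-1)^j(r_j+r'_{j-1})=-\lr{\sigma\hat A,\hat B}-2r'_{-1}.
\]
So the denominator is $q^{r_0}v^{-\lr{\sigma\hat A,\hat B}}=|\Hom_\G(A,B)|\,v^{-\lr{\sigma\hat A,\hat B}}$, as required.
\end{proof}

\section{Comparison with Bridgeland's Hall algebras}
In this section $m$ is arbitrary and $\A$ has enough projectives. By heredity, subobjects of projectives are projective. Let $\CP\subseteq\C$ be the extension-closed subcategory of complexes with projective components. Let $\mathcal H_{\rm tw}(\CP)$ be the span of their classes, with the product $[X][Y]=v^{\lr{\hat X,\hat Y}}[X]\diamond[Y]$. \emph{Bridgeland's Hall algebra} $\DH_{\Z_m}(\A)$ is obtained from $\mathcal H_{\rm tw}(\CP)$ by inverting the classes of acyclic complexes \cite{Br,CD}. (Cohomological indexing is obtained by replacing $i$ with $-i$.)

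We first record some standard facts (cf.\ \cite[Section 3]{Br}). For $P\in\G$, let $J_P$ be the complex $P\oplus P^-$ whose differential $P^+\oplus P\to P\oplus P^-$ is the identity on $P$ and zero on $P^+$. There are natural isomorphisms
\[
\Hom_\C(X,J_P)\cong\Hom_\G(X,P),\qquad\Hom_\C(J_P,X)\cong\Hom_\G(P,X^+).
\]
These are adjunctions between exact functors, so they extend to all $\Ext$ groups. Thus for projective $P$ and $X\in\CP$,
\begin{equation}\label{van}
|\Hom_\C(X,J_P)|=q^{\lr{\hat X,\hat P}},\qquad\Ext^n_\C(X,J_P)=0=\Ext^n_\C(J_P,X)\quad(n\geq1).
\end{equation}
If $Y\in\CP$, then $I_Y$ is projective, and a section of $Y^+\to I_Y$ gives an exact sequence of complexes
\begin{equation}\label{res}
0\longrightarrow J_{I_Y}\longrightarrow Y\longrightarrow\Ho(Y)\longrightarrow0 .
\end{equation}
In particular, the acyclic objects of $\CP$ are the $J_P$ with $P$ projective.

\begin{theorem}[{\cite[Theorem 5.2]{Z}}]
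For every $m\geq1$, the map $\Phi$ induces an isomorphism of algebras $\DH_{\Z_m}(\A)\cong\DH_m^{\rm e}(\A)$.
\end{theorem}
\begin{proof}
\emph{Multiplicativity.} Let $X,Y\in\CP$, and put $B=\Ho(Y)$, $J=J_{I_Y}$ and $\beta=\hat I_Y$. Apply $\Hom_\C(X,-)$ to \eqref{res}. By \eqref{van},
\[
|\Hom_\C(X,Y)|=q^{\lr{\hat X,\beta}}|\Hom_\C(X,B)|,\qquad\Ext^1_\C(X,Y)\xrightarrow{\ \sim\ }\Ext^1_\C(X,B).
\]
The bijection replaces a middle term $E$ by $E/J$. As $J$ is acyclic, $\Ho(E)\cong\Ho(E/J)$ and $I_E\cap J=I_J$. So $\Phi[E]=\tau_\beta\Phi[E/J]$. Proposition \ref{key} and \eqref{tau} now give
\[
\Phi([X]\diamond[Y])=q^{-\lr{\hat X,\beta}}\tau_\beta\Phi([X]\diamond[B])=\Phi[X]\diamond\tau_\beta\Phi[B]=\Phi[X]\diamond\Phi[Y].
\]
By Lemma \ref{twist}, $\Phi$ is an algebra homomorphism on $\mathcal H_{\rm tw}(\CP)$. By \eqref{diamond}, $e(0,0)$ is the unit, and $e(M,\alpha)e(0,\gamma)$ is a nonzero multiple of $e(M,\alpha+\gamma)$. Hence $\Phi[J_P]=e(0,\hat P)$ is invertible, and $\Phi$ extends to $\DH_{\Z_m}(\A)$.

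\emph{Surjectivity.} Any $M\in\G$ has a projective resolution $0\to P\to Q\to M\to0$. The complex $Q\oplus P^-$ with differential given by $P\to Q$ is sent to $e(M,\hat P)$. The classes of projectives generate $\Lambda$, so the image contains every $e(0,\gamma)$, and therefore every $e(M,\alpha)$.

\emph{Injectivity.} By \eqref{van}, both $[X][J_P]$ and $[J_P][X]$ are nonzero multiples of $[X\oplus J_P]$, and the first scalar depends only on $\hat X$ and $\hat P$. So every element of $\DH_{\Z_m}(\A)$ has the form $z[J_P]^{-1}$ with $z\in\mathcal H_{\rm tw}(\CP)$. If this element maps to zero, then $\Phi(z)=0$. Since $\Phi$ sends basis elements to basis elements, $z$ is then a linear combination of differences $[X]-[Y]$ with $\Ho(X)\cong\Ho(Y)$ and $\hat I_X=\hat I_Y$. It remains to show that $[X]=[Y]$ in $\DH_{\Z_m}(\A)$ for such a pair.

Form the pullback of the epimorphisms $X\to\Ho(X)\cong\Ho(Y)\leftarrow Y$ from \eqref{res}. Both of its projections split by \eqref{van}, so
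\[
X\oplus J_{I_Y}\cong Y\oplus J_{I_X}.
\]
By Schanuel's lemma and the horseshoe lemma, $\Lambda$ is the split Grothendieck group of the projectives of $\G$. Hence $I_X\oplus R\cong I_Y\oplus R$ for some projective $R$. With $P=I_X\oplus R$ we obtain $X\oplus J_P\cong Y\oplus J_P$. Also $\hat X=\hat Y$ by \eqref{classes}. Thus $[X][J_P]=[Y][J_P]$, and so $[X]=[Y]$ in $\DH_{\Z_m}(\A)$.
\end{proof}

\end{document}
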